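\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathrm{E}}
\newcommand{\Pc}{\mathrm{P}}
\newcommand{\PN}{\mathcal{P}_N}

\begin{document}

\title{A short proof of REM universality by dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Arous, Gayrard and Kuptsov proved that the extreme energy levels of a
Gaussian mean-field spin glass, restricted to a sparse random set of
configurations, are asymptotically Poisson for almost every choice of that
set. We give a short and elementary proof of their theorem. It replaces
factorial moments of all orders, and all counting of overlaps in the random
set, by one concentration inequality and one second moment. The argument also
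recovers their Gaussian optimality results and their non-Gaussian universality
theorem, and it reaches exponentially large sets in $p$-spin models with
$p\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The energy levels of a spin glass are correlated, yet suitable small parts of
the spectrum behave like the independent levels of the Random Energy Model
(REM). For narrow windows of energy this is the \emph{local REM conjecture} of
S.~Mertens and H.~Bauke (\cite{Mer}, \cite{BM}). It was proved by C.~Borgs,
J.~Chayes, S.~Mertens and C.~Nair for number partitioning (\cite{BCMN}), and by
A.~Bovier and I.~Kurkova for a large family of spin glasses (\cite{BK}).

G.~Ben Arous, V.~Gayrard and A.~Kuptsov found a second phenomenon of this kind,
\emph{REM universality by dilution} (\cite{BGK}, see also the survey
\cite{BAK}). Here one keeps a sparse random set of configurations and looks at
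the extreme energies on that set. The purpose of this paper is to give a simple
proof of their main theorem.

We first describe the setting. Let $S_N=\{-1,1\}^N$ and let $M=M(N)$. The
\emph{random cloud} is the set $X=\{\sigma\in S_N: X_\sigma=1\}$, where the
$X_\sigma$ are independent Bernoulli variables with mean $p_N=2^{M-N}$. As in
\cite{BGK}, it is assumed throughout that
\begin{equation}\label{size}
\log N=o(2^M).
\end{equation}
In particular $M\to\infty$. The hypotheses of each theorem below also force
$p_N\to0$.

Independently of the cloud, let $(H_N(\sigma))_{\sigma\in S_N}$ be a centered
Gaussian process with
\begin{equation}
\E H_N(\sigma)H_N(\tau)=\nu(R(\sigma,\tau)),\qquad
R(\sigma,\tau)=\frac1N\sum_{i=1}^N\sigma_i\tau_i,
\end{equation}
where $\nu$ is smooth, $\nu(0)=0$ and $\nu(1)=1$. We write $\Pc,\Ec$ for
probability and expectation over the cloud, and $\E$ for expectation over the
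Hamiltonian. The basic example is the $p$-spin model
\begin{equation}\label{pspin}
H_N(\sigma)=N^{-p/2}\sum_{1\le i_1,\dots,i_p\le N}
g_{i_1,\dots,i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}
\end{equation}
with independent standard Gaussian couplings, for which $\nu(r)=r^p$. It is the
number partitioning problem if $p=1$, and the Sherrington-Kirkpatrick (SK) model
if $p=2$. Put
\begin{equation}\label{norm}
b_N=\frac1{\sqrt M},\qquad a_N=\sqrt{2M\log2+2\log b_N-\log2},
\end{equation}
and define
\begin{equation}
H_N'(\sigma)=\frac{H_N(\sigma)-a_N}{b_N},\qquad
\PN=\sum_{\sigma\in X}\delta_{H'_N(\sigma)}.
\end{equation}

\begin{thm}[Universality in the Gaussian case, {\cite[Theorem 1.1]{BGK}}]
\label{main}
Suppose that either $\nu'(0)\ne0$ and $M=o(\sqrt N)$, or $\nu'(0)=0$ and
$M=o(N)$. Then, for $\Pc$-almost every sequence of clouds, the law of $\PN$
converges weakly to that of the Poisson point process on $\mathbb R$ with
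intensity
\begin{equation}
\mu(dt)=\frac1{\sqrt\pi}\,e^{-t\sqrt{2\log2}}\,dt.
\end{equation}
\end{thm}

\begin{rem}
The clouds for different values of $N$ may be coupled in any way. Point measures
carry the vague topology. We do not need $\nu$ to be monotone.
\end{rem}

The proof in \cite{BGK} fixes the cloud and computes every factorial moment of
$\PN$. This requires, for each $\ell$, almost sure estimates on the number of
$\ell$-tuples in the cloud with a given maximal overlap, together with
$\ell$-dimensional Gaussian asymptotics. We avoid both by exchanging the two
sources of randomness. Adding one point to the cloud changes the Laplace
functional of $\PN$ by $O(2^{-M})$, whatever the correlations are. The
functional is therefore concentrated, and we may replace it by its average over
the cloud. In that average we can fix the Hamiltonian instead, and then the
points are selected \emph{independently}. What remains is a law of large numbers
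on the whole hypercube, which follows from a second moment.

The ingredients are classical. That heavy thinning turns a law of large numbers
into a Poisson limit is part of the theory of thinned point processes (see
\cite{Kal75}). The closest earlier use we know is by F.~Concetti and
S.~Franchini (\cite{CF}). They condition on the disorder and compute the Laplace
functional of the thinned levels, for linear Hamiltonians with a
disorder-dependent centering and exponentially many levels. Their limit is
averaged over the thinning, and rests on sharp large deviations. Our
concentration step is the martingale form of Bernstein's inequality (see
\cite{Fre}). Our two-point bound is of the type used in Gaussian extreme value
theory since \cite{Ber}, and our overlap bound is standard in spin glass theory
(see \cite{Tal}). All three are proved below. The point of the paper is that,
combined in this order, they give the almost sure theorem without any
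information on the geometry of the cloud.

The same estimates also describe denser clouds.

\begin{thm}[Denser clouds]\label{dense}
\leavevmode

\noindent (i) Let $\nu(r)=r$ and $0<\limsup M/\sqrt N<\infty$. Then,
$\Pc$-almost surely, $\PN$ does not converge in law to any Poisson point
process.

\noindent (ii) The same is true if $\nu(r)=r^2$ and $0<\limsup M/N<1/4$.

\noindent (iii) If $|\nu(r)|\le|r|^3$ on $[-1,1]$ and $\limsup M/N<1/4$, then
the conclusion of Theorem \ref{main} holds.
\end{thm}

Parts (i) and (ii) are the breakdown of universality proved in \cite{BGK}, where
the constant in (ii) is $1/(8\log2)<1/4$. Part (iii) applies to all mixtures of
$p$-spin models with $p\ge3$. For these models \cite{BGK} treats three moments
and leaves Poisson convergence open. We do not claim that $1/4$ is optimal.

Section \ref{est} contains two elementary estimates, and Section \ref{proof}
deduces Theorem \ref{main} from them. These two sections are the entire proof.
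The rest consists of complements: Section \ref{break} proves Theorem
\ref{dense}, and Section \ref{NG} treats non-Gaussian couplings.

\section{Elementary estimates}\label{est}

Our first estimate is the only fact about the cloud that we need, apart from its
definition.

\begin{lem}\label{conc}
Let $K>0$. For each $N$ let $F_N$ be a real function on the subsets of $S_N$
such that $|F_N(Y\cup\{\sigma\})-F_N(Y)|\le K2^{-M}$ for all $Y$ and $\sigma$.
Then $F_N(X)-\Ec F_N(X)\to0$, $\Pc$-almost surely.
\end{lem}

\begin{proof}
Reveal the variables $X_\sigma$ one at a time, and let
$F_N(X)-\Ec F_N(X)=\sum_\sigma\Delta_\sigma$ be the resulting martingale
decomposition. By independence, $\Delta_\sigma=(X_\sigma-p_N)d_\sigma$, where
$d_\sigma$ is the conditional expectation of
$F_N(X\cup\{\sigma\})-F_N(X\setminus\{\sigma\})$ given the earlier variables.
Thus $|d_\sigma|\le K2^{-M}$.

Fix $0<\varepsilon\le2K$ and take $t=\pm\varepsilon2^M/(2K^2)$, so that
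$|t\Delta_\sigma|\le1$. Since $e^x\le1+x+x^2$ on $[-1,1]$, the conditional
expectation of $e^{t\Delta_\sigma}$ given the earlier variables is at most
$1+p_N\varepsilon^2/(4K^2)$. Multiplying these $2^N$ bounds gives
$\Ec e^{t(F_N(X)-\Ec F_N(X))}\le e^{\varepsilon^22^M/(4K^2)}$. By Markov's
inequality,
\begin{equation}
\Pc\bigl(|F_N(X)-\Ec F_N(X)|\ge\varepsilon\bigr)
\le2e^{-\varepsilon^22^M/(4K^2)}.
\end{equation}
This is summable in $N$ by \eqref{size}, and the Borel-Cantelli lemma applies.
\end{proof}

The second estimate concerns the full hypercube. Let $\langle\cdot\rangle$ denote
the uniform average over $(\sigma,\tau)\in S_N^2$, and write $R=R(\sigma,\tau)$.

\begin{lem}\label{overlap}
If $0\le\theta<1/2$, then
$\langle e^{\theta NR^2}\rangle\le(1-2\theta)^{-1/2}$.
\end{lem}

\begin{proof}
Under $\langle\cdot\rangle$, $NR$ is a sum of $N$ independent fair signs. With
$Z$ a standard Gaussian variable, the inequality $\cosh x\le e^{x^2/2}$ gives
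\[
\langle e^{\theta NR^2}\rangle
=\E\bigl\langle e^{\sqrt{2\theta N}\,RZ}\bigr\rangle
=\E\cosh^N\bigl(\sqrt{2\theta/N}\,Z\bigr)
\le\E e^{\theta Z^2}=(1-2\theta)^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use the usual criterion by Laplace functionals
(\cite[Lemma 12.2 and Theorem 16.16]{Kal}), and write $\mu(h)=\int h\,d\mu$.

\begin{lem}\label{laplace}
Point processes $\xi_N$ on $\mathbb R$ converge in law to the Poisson point
process with locally finite intensity $\lambda$ if and only if
$\E e^{-\xi_N(f)}\to e^{-\lambda(1-e^{-f})}$ for every continuous $f\ge0$ with
compact support.
\end{lem}

By a \emph{test function} we mean a Borel function $h:\mathbb R\to[0,1]$ with
compact support. For such an $h$ and for $Y\subset S_N$, set
\begin{equation}
h_\sigma=h(H'_N(\sigma)),\qquad
L_N(h,Y)=\E\prod_{\sigma\in Y}(1-h_\sigma).
\end{equation}
If $h=1-e^{-f}$, then $L_N(h,X)=\E e^{-\PN(f)}$.

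\begin{thm}\label{onetest}
Under the hypotheses of Theorem \ref{main}, every test function $h$ satisfies
\begin{equation}\label{goal}
\lim_{N\to\infty}L_N(h,X)=e^{-\mu(h)},\qquad\Pc\text{-a.s.}
\end{equation}
\end{thm}

This implies Theorem \ref{main}. Indeed, outside a single null set, \eqref{goal}
holds for the countably many test functions that are step functions with
rational values and rational endpoints. Any continuous test function $h$ lies
between two of these, $h^-\le h\le h^+$, with $\mu(h^+-h^-)$ as small as we
wish. Since $L_N(h^+,X)\le L_N(h,X)\le L_N(h^-,X)$, the limit \eqref{goal} holds
for all continuous test functions outside the same null set. Lemma
\ref{laplace} then applies.

\begin{proof}[Proof of Theorem \ref{onetest}]
If $\mu(h)=0$, then $h$ vanishes almost everywhere and $L_N(h,X)=1$. So assume
that $\mu(h)>0$, and define
\begin{equation}
m_N=\E h_\sigma,\qquad W_N=p_N\sum_{\sigma\in S_N}h_\sigma.
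\end{equation}
Note that $m_N$ does not depend on $\sigma$, and that $W_N$ does not depend on
the cloud.

\medskip
\noindent 1. {\bf First moment estimate.}
Let $\varphi$ be the standard Gaussian density. By \eqref{norm},
$2^Mb_N\varphi(a_N)=1/\sqrt\pi$, $b_N\to0$ and $a_Nb_N\to\sqrt{2\log2}$. Hence
\begin{equation}\label{first}
\E W_N=2^Mm_N
=\frac1{\sqrt\pi}\int h(t)\,e^{-a_Nb_Nt-b_N^2t^2/2}\,dt\longrightarrow\mu(h).
\end{equation}

\medskip
\noindent 2. {\bf Removing the cloud.}
For $\sigma\notin Y$ we have
\[
0\le L_N(h,Y)-L_N(h,Y\cup\{\sigma\})
=\E\,h_\sigma\prod_{\tau\in Y}(1-h_\tau)\le m_N,
\]
and $m_N=O(2^{-M})$ by \eqref{first}. Lemma \ref{conc} shows that
$L_N(h,X)-\Ec L_N(h,X)\to0$, $\Pc$-almost surely. By Fubini's theorem and the
independence of the $X_\sigma$,
\[
\Ec L_N(h,X)=\E\,\Ec\prod_{\sigma\in S_N}(1-X_\sigma h_\sigma)
=\E\prod_{\sigma\in S_N}(1-p_Nh_\sigma).
\]
Now $|e^{-x}-(1-x)|\le x^2$ for $x\ge0$, and
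$|\prod u_i-\prod v_i|\le\sum|u_i-v_i|$ for $u_i,v_i\in[0,1]$. So the last
product differs from $e^{-W_N}$ by at most
$\sum_\sigma p_N^2h_\sigma^2\le p_NW_N$, whose expectation tends to $0$.
Therefore
\begin{equation}\label{reduction}
L_N(h,X)-\E e^{-W_N}\longrightarrow0,\qquad\Pc\text{-a.s.}
\end{equation}

\medskip
\noindent 3. {\bf Second moment estimate.}
We claim that for $N$ large and all $\sigma,\tau\in S_N$, including
$\sigma=\tau$,
\begin{equation}\label{pair}
\E h_\sigma h_\tau\le m_N^2\,e^{2M|\rho|},\qquad
\text{where }\rho=\nu(R(\sigma,\tau)).
\end{equation}
If $|\rho|>1/2$, this holds because $\E h_\sigma h_\tau\le m_N$, while
$1/m_N=O(2^M)$ is eventually smaller than $e^M$. If $|\rho|\le1/2$, the density
of $(H_N(\sigma),H_N(\tau))$ at $(x,y)$, divided by $\varphi(x)\varphi(y)$, is
\[
\frac1{\sqrt{1-\rho^2}}
\exp\Bigl(\frac{2\rho xy-\rho^2(x^2+y^2)}{2(1-\rho^2)}\Bigr)
\le\exp\Bigl(|\rho|+|\rho|\,\frac{x^2+y^2}2\Bigr).
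\]
Here we used $(1-\rho^2)^{-1/2}\le e^{|\rho|}$ and
$2\rho xy\le|\rho|(x^2+y^2)$. Only points $x,y$ of the window
$a_N+b_N\operatorname{supp}h$ contribute to $\E h_\sigma h_\tau$, and uniformly
in this window
\begin{equation}\label{window}
x^2=(2\log2+o(1))M.
\end{equation}
As $\log2<1$, the ratio of densities is at most $e^{2M|\rho|}$ there for $N$
large. This proves \eqref{pair}. Summing over $\sigma$ and $\tau$, we get
\begin{equation}\label{second}
\E W_N^2\le(\E W_N)^2\,\bigl\langle e^{2M|\nu(R)|}\bigr\rangle.
\end{equation}

\medskip
\noindent 4. {\bf Conclusion.}
So far, sparseness has been used only through $p_N\to0$. By Taylor's formula
near $0$, and the bound $|\nu(R)|\le1$ away from $0$, there is a constant $C$
such that $|\nu(R)|\le C|R|$, and $|\nu(R)|\le CR^2$ if $\nu'(0)=0$. Put
$\theta_N=CM/\sqrt N$ if $\nu'(0)\ne0$, and $\theta_N=2CM/N$ if $\nu'(0)=0$. The
hypothesis of the theorem says exactly that $\theta_N\to0$. Since
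$2\sqrt N|R|\le1+NR^2$, we have $2M|\nu(R)|\le\theta_N(1+NR^2)$ in both cases.
By Lemma \ref{overlap},
\begin{equation}\label{crit}
1\le\bigl\langle e^{2M|\nu(R)|}\bigr\rangle
\le e^{\theta_N}(1-2\theta_N)^{-1/2}\longrightarrow1.
\end{equation}
With \eqref{first} and \eqref{second}, this shows that $W_N\to\mu(h)$ in $L^2$.
Hence $\E e^{-W_N}\to e^{-\mu(h)}$, and \eqref{reduction} gives \eqref{goal}.
Theorems \ref{onetest} and \ref{main} are proved.
\end{proof}

\section{Proof of Theorem \ref{dense}}\label{break}

In all three cases $p_N\to0$, so Steps 1--3 above remain valid.

\begin{proof}[Proof of (iii)]
It is enough to show that $\langle e^{2M|\nu(R)|}\rangle\to1$. Choose
$\theta<1/2$ with $2M\le\theta N$ for $N$ large. Then
$e^{2M|\nu(R)|}\le e^{\theta NR^2}$, which by Lemma \ref{overlap} is bounded in
$L^q$ for some $q>1$. Moreover $M|\nu(R)|\le N^{-1/2}(NR^2)^{3/2}$ tends to $0$
in probability, because $\langle NR^2\rangle=1$. Uniform integrability gives the
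claim.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
We may realize $H_N$ by \eqref{pspin}, with $p=1$ or $p=2$. Let $D=N^p$ and let
$g\in\mathbb R^D$ be the vector of couplings. Fix $h=1-e^{-f}$, where $f\ge0$ is
continuous, compactly supported and not identically zero. The sequence $W_N$ is
bounded in $L^2$ by \eqref{second} and Lemma \ref{overlap}. For $p=1$ this uses
$2M|R|\le NR^2/4+4M^2/N$, and for $p=2$ it uses $\limsup2M/N<1/2$.

Take a sequence of clouds for which \eqref{reduction} holds for both $h$ and
$h/2$; almost every sequence will do. Suppose that $\PN$ converges in law to a
Poisson point process with intensity $\lambda$, and let $w=\lambda(h)$. By Lemma
\ref{laplace}, $\E e^{-W_N}\to e^{-w}$ and $\E e^{-W_N/2}\to e^{-w/2}$. Thus
$\E(e^{-W_N/2}-e^{-w/2})^2\to0$, so $W_N\to w$ in probability, and hence in
$L^{4/3}$. The variable $\chi_N=(|g|^2-D)/\sqrt D$ is centered and bounded in
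$L^4$. By H\"older's inequality,
\[
\E W_N\chi_N=\E(W_N-w)\chi_N\longrightarrow0.
\]
On the other hand, $H_N(\sigma)$ is the component of $g$ along a unit vector. So
$|g|^2-H_N(\sigma)^2$ is independent of $H_N(\sigma)$ and has mean $D-1$. By
\eqref{first} and \eqref{window},
\[
\E W_N\chi_N=\frac{2^M}{\sqrt D}\,\E h_\sigma\bigl(H_N(\sigma)^2-1\bigr)
=\bigl(2\mu(h)\log2+o(1)\bigr)\frac M{\sqrt D}.
\]
It follows that $M=o(N^{p/2})$, contrary to the hypothesis.
\end{proof}

\section{Universality for non-Gaussian Hamiltonians}\label{NG}

Now let $H_N$ be given by \eqref{pspin}, where the couplings are independent
copies of a symmetric random variable $g$ with variance $1$. We assume that
$\E e^{c|g|}<\infty$ for some $c>0$, and that some convolution power of the law
of $g$ has a bounded density. This covers the couplings of
\cite[Section 5]{BGK}. Indeed, a Fourier transform that is analytic near $0$
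gives an exponential moment. A density in $L^{1+\epsilon}$ has its Fourier
transform in some $L^q$ with $q<\infty$, and therefore has a bounded convolution
power.

\begin{thm}[Universality in the non-Gaussian case, {\cite[Theorem 5.1]{BGK}}]
\label{ng}
Suppose that either $p=1$ and $M=o(\sqrt N)$, or $p\ge2$ and $M=o(N)$. Then the
conclusion of Theorem \ref{main} holds.
\end{thm}

Since our argument involves only pairs of configurations, a one-dimensional
local limit theorem suffices. Let $\varphi_n$ be the continuous density of
$n^{-1/2}(g_1+\dots+g_n)$, which exists for $n$ large. Richter's theorem
(\cite{Ric}, see also \cite[Theorem 1.1]{BCG}) states that under our
assumptions, for $x=o(\sqrt n)$,
\[
\frac{\varphi_n(x)}{\varphi(x)}
=\exp\Bigl(\frac{x^3}{\sqrt n}\,\Lambda\Bigl(\frac x{\sqrt n}\Bigr)\Bigr)
\Bigl(1+O\Bigl(\frac{1+|x|}{\sqrt n}\Bigr)\Bigr).
\]
Here the Cram\'er series $\Lambda$ is analytic near $0$, and
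$\Lambda(0)=\E g^3/6$, which is zero by symmetry. Consequently, whenever
$x_n=o(n^{1/4})$,
\begin{equation}\label{llt}
\varphi_n(x)=(1+o(1))\,\varphi(x)\quad\text{uniformly in }|x|\le x_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ng}]
Let $D=N^p$, so that $\sqrt M=o(D^{1/4})$. By symmetry each $H_N(\sigma)$ has
density $\varphi_D$. By \eqref{window} and \eqref{llt}, $m_N$ is $1+o(1)$ times
its Gaussian value. So the limit in \eqref{first} is unchanged, and so are Step
2 and the case $|\rho|>1/2$ of \eqref{pair}.

Suppose now that $\rho=R(\sigma,\tau)^p$ satisfies $|\rho|\le1/2$. For a
multi-index $I=(i_1,\dots,i_p)$ write $\sigma_I=\sigma_{i_1}\cdots\sigma_{i_p}$.
Since $\sum_I\sigma_I\tau_I=D\rho$, the number of $I$ with $\sigma_I=\pm\tau_I$
is $D_\pm=D(1\pm\rho)/2\ge D/4$. The two sums
$\xi_\pm=D_\pm^{-1/2}\sum_{I:\,\sigma_I=\pm\tau_I}g_I\sigma_I$ are independent,
have densities $\varphi_{D_\pm}$, and satisfy
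\[
H_N(\sigma)\pm H_N(\tau)=\sqrt{2(1\pm\rho)}\;\xi_\pm.
\]
If $h_\sigma h_\tau\ne0$, then $\xi_\pm=O(\sqrt M)$. By \eqref{llt},
$\E h_\sigma h_\tau$ is therefore $1+o(1)$ times its Gaussian value, uniformly
over such pairs. Thus \eqref{pair} and \eqref{second} hold up to a factor
$1+o(1)$, with $\nu(r)=r^p$. Step 4 gives \eqref{goal}, and the theorem follows
as in Section \ref{proof}.
\end{proof}

\end{document}
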